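\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{\textbf{#1}}}
\DeclareMathOperator{\sinc}{sinc}

\title{Convexity of the Energy at All Densities\\in the Simplified Approach to the Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lieb's Simple Equation predicts the ground state energy per particle $e(\rho)$ of a repulsive Bose gas of density $\rho$. Carlen, Jauslin and Lieb conjectured that $\rho e(\rho)$ is convex, which means that the predicted gas is thermodynamically stable. They proved this at low density for a class of integrable potentials. We prove the conjecture in three dimensions, at every density at which the equation has a solution. The potential may be any non-negative radial function that is integrable at infinity, and hard cores are allowed. The result follows from the inequality
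\[
s\,\frac{d^2s}{de^2}\ \ge\ \frac1{20}\Bigl(\frac{ds}{de}\Bigr)^2,\qquad s=\frac1\rho,
\]
which we establish for bounded, compactly supported potentials, with a constant that does not depend on the potential. We also show that the predicted condensate fraction need not lie in $[0,1]$: it is negative at some densities for sufficiently strong soft spheres. The main tool is a Harnack inequality that compares the solution of the Simple Equation with the positive solution of its linearization.
\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

Much is now known about the ground state of the repulsive Bose gas when the gas is dilute. The Lee--Huang--Yang formula for its energy \cite{LHY57} has been proved, first for soft potentials \cite{LY98,YY09,FS20} and then for hard spheres \cite{FS22,BBCOS26}. A proof of Bose--Einstein condensation at low density has been announced in \cite{OAI}. At intermediate densities there is no small parameter, and far less is known.

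Lieb's Simplified Approach \cite{Li63,J23} is intended to cover all densities. It replaces the many-body problem by a non-linear equation for a two-point function on $\R^3$. The derivation is not rigorous, but the predictions are asymptotically correct at low density and, for potentials of positive type, at high density \cite{CJL20,CJL21}. They have been compared with Monte Carlo data in between \cite{CHJL21}. This paper concerns the most tractable equation of the approach.

\begin{definition}[Simple Equation]
Let $v\ge0$ be radial, with $v\in L^1(\R^3)\cap L^q(\R^3)$ for some $q>\frac32$. The Simple Equation, for numbers $e,\rho>0$ and an integrable function $0\le u\le1$, is
\begin{equation}\label{eq:simple}
(-\Delta+4e+v)u=v+2e\rho\,u*u,\qquad \rho\int u=1 .
\end{equation}
Given the first equation, the second is equivalent to $e=\frac\rho2\int(1-u)v$.
\end{definition}

Carlen, Jauslin and Lieb proved that for each $e>0$ there is exactly one pair $(\rho,u)$ solving \eqref{eq:simple} \cite[Theorem~1.3]{CJL20}. Bahri and Jauslin \cite{BJ26} treated the hard-core equation, in which $u=1$ on the unit ball and the differential equation holds outside it, and derived the Lee--Huang--Yang formula for it. We will use a formulation that contains both cases.

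\begin{definition}[Simple Equation for a general potential]\label{def:general}
A potential $v:\R^3\to[0,\infty]$ is \emph{admissible} if it is measurable, radial, not almost everywhere zero, and integrable outside some ball. Let $B_t$ be the Brownian motion generated by $\Delta$, and set
\begin{equation}\label{eq:FK}
R\phi(x):=4e\int_0^\infty e^{-4et}\,\mathbb E_x\Bigl[e^{-\int_0^tv(B_{t'})dt'}\phi(B_t)\Bigr]dt .
\end{equation}
A solution of the Simple Equation consists of $e,\rho>0$ and a function $0\le u\le1$ such that
\begin{equation}\label{eq:general}
1-u=R\Bigl(1-\frac\rho2\,u*u\Bigr),\qquad \rho\int u=1 .
\end{equation}
\end{definition}

By the Feynman--Kac formula, $R=4e(-\Delta+4e+v)^{-1}$ when $v\in L^1\cap L^q$, and \eqref{eq:general} is then \eqref{eq:simple}. When $v$ is infinite on the unit ball and zero elsewhere, $R/4e$ is the Dirichlet resolvent of the exterior of the ball, and \eqref{eq:general} is the equation of \cite{BJ26}.

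An equation of state must pass one test at every density. The energy per unit volume of the many-body gas is convex in $\rho$ \cite{Ru69}, so that compressing the gas never lowers its pressure. Approximate theories often violate this, as the van der Waals equation does. It was conjectured in \cite{CJL20} that the Simple Equation does not: $\rho(e)$ should be invertible, and $\rho e(\rho)$ should be convex. The problem is restated in \cite{CJL21,J22}.

The best earlier result on convexity is \cite[Theorem~1.5]{CJL21}. It gives convexity for $e<\sqrt2\pi^3/\|v\|_1^2$, under integrability and decay assumptions on $v$. This range shrinks to nothing as $v$ approaches a hard core. Invertibility is proved for small and for large $e$ in \cite[Theorem~1.3]{CJL21}, and is left open for the hard core in \cite{BJ26}.

Our main result is the convexity conjecture, with no restriction on the density or on the strength of the potential.

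\begin{theorem}[Convexity]\label{thm:main}
Let $v$ be admissible. There is $\rho_*\in(0,\infty]$ such that the Simple Equation has exactly one solution $(e,u)$ for each $\rho<\rho_*$, and none for $\rho\ge\rho_*$. The energy $e(\rho)$ increases continuously from $0$ to $\infty$, and
\[
\rho\longmapsto\rho\,e(\rho)\quad\text{is strictly convex on }(0,\rho_*).
\]
If $v$ is integrable, then $\rho_*=\infty$. For the hard core of radius $1$, $\frac3{8\pi}\le\rho_*\le\frac9{16\pi}$.
\end{theorem}

Thus the Simple Equation predicts a stable gas, with no first-order phase transition, whatever the shape of the repulsion. Invertibility is needed in order to state the conjecture, and we obtain it along the way. The theorem concerns the Simple Equation only, and makes no claim about the many-body ground state.

\subsection{Condensate Fraction}

Let $C$ denote convolution with $\rho u$, and let $\mathfrak K=(-\Delta+v+4e(1-C))^{-1}$. By \cite[Theorem~1.6]{CJL21}, the condensate fraction predicted by the Simple Equation is $\eta=1-\vartheta$, where
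\begin{equation}\label{eq:depletion}
\vartheta=\frac{\rho\int(\mathfrak Kv)\,u}{1-\rho\int(\mathfrak Kv)(2u-\rho u*u)} .
\end{equation}
At low density this agrees with Bogolyubov's theory. It is pointed out in \cite{CJL21} that the bounds $0\le\eta\le1$ are not evident from the definition. We show that one of them holds and the other fails.

\begin{theorem}[Condensate Fraction]\label{thm:cf}
Let $v$ be admissible, bounded and compactly supported. At every density, $\vartheta$ is finite and positive, and
\begin{equation}\label{eq:cf-bound}
\vartheta\ge\frac12\Bigl(\frac{\rho\,e'(\rho)}{e(\rho)}-1\Bigr).
\end{equation}
For the soft spheres $v_m=m\mathbf 1_{\{|x|\le1\}}$ we have $\inf_\rho\eta\to-\infty$ as $m\to\infty$.
\end{theorem}

\subsection{Proof strategy: comparison with the linearized equation}

As in \cite{CJL20,BJ26}, we use $e$ as the parameter. Convexity of $\rho e$ in $\rho$ is equivalent to convexity of the volume per particle $s=1/\rho$ in $e$. We prove the latter in a quantitative form.

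\begin{theorem}[Uniform convexity]\label{thm:diff}
Let $v$ be admissible, bounded and compactly supported. Then $s(e)$ is smooth on $(0,\infty)$, and
\[
s'<0,\qquad s\,s''\ge\tfrac1{20}(s')^2 .
\]
\end{theorem}

In terms of the pressure $\Pi=\rho^2e'(\rho)$, this reads $\rho\,\Pi'(\rho)\ge\Pi/20$. The constant is not optimal. What matters is that it does not depend on $v$, so that the inequality survives the passage to singular potentials.

Following \cite{CJL21}, we differentiate the equation in $e$ and pair the result with the positive solution $\psi=1-\mathfrak Kv$ of the linearized equation. The resulting formula for $s''$ (Lemma~\ref{lem:derivatives}) has no evident sign. It also cannot be treated perturbatively, because the convolution term is as large as the others.

If $\psi$ were a multiple of $1-u$, the main term of $s''$ would be a positive quadratic form. We therefore prove a Harnack inequality (Lemma~\ref{lem:harnack}), which splits the normalized $\psi$ into $\frac23(1-u)$ and a non-negative remainder. The first piece gives the positive quadratic form. The remainder is controlled by completing a square inside a semigroup (Lemma~\ref{lem:lower}).

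What is left is an integral in Fourier space whose integrand is positive except at low momenta (Lemma~\ref{lem:pointwise}). The low momenta are controlled by a trace estimate (Lemma~\ref{lem:trace}). This uses only that a certain probability density on $\R^3$ is bounded by $2\rho$.

Theorem~\ref{thm:diff} is proved in Sections~\ref{sec:simple}--\ref{sec:convexity}, Theorem~\ref{thm:main} in Section~\ref{sec:general}, and Theorem~\ref{thm:cf} in Section~\ref{sec:cf}. From earlier work on the Simple Equation, the proof of Theorem~\ref{thm:main} uses only the existence of a solution at fixed $e$ for bounded, compactly supported $v$ \cite{CJL20}.

%=====================================================================
\section{The Simple Equation at Fixed Energy}\label{sec:simple}
%=====================================================================

\subsection{Uniqueness}

The operator $R$ has a non-negative symmetric kernel. Set $\varphi:=1-R1$, so that $0<\varphi\le1$. For a hard core of radius $L$, $\varphi=\min\{1,Le^{-2\sqrt e(|x|-L)}/|x|\}$. By \eqref{eq:FK}, adding a potential $w\ge0$ to $v$ increases $\int\varphi$ by at most $\|w\|_1/4e$. Hence $\varphi$ is integrable for every admissible $v$.

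The following lemma adapts the uniqueness argument of \cite{CJL20}.

\begin{lemma}\label{lem:unique}
Let $v$ be admissible and $e>0$. At most one pair $(\rho,u)$ solves \eqref{eq:general}.
\end{lemma}

\begin{proof}
Let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ be solutions, with $\rho\le\tilde\rho$. Starting from $0$, the iteration of $w\mapsto\varphi+\frac\rho2R(w*w)$ increases to a fixed point $\underline u\le\min\{u,\tilde u\}$. For any non-negative integrable fixed point $w$, integration gives
\[
1-\Bigl(1-\rho\int w\Bigr)^2=\rho\int\varphi\,(2-\rho\,w*w).
\]
The right side equals $1$ for $w=u$, so it is at least $1$ for $w=\underline u$. Hence $\rho\int\underline u=1$, and $u=\underline u\le\tilde u$. Integrating gives $\tilde\rho\le\rho$, so the two solutions coincide.
\end{proof}

\subsection{Notation}

From here to the end of Section~\ref{sec:convexity}, $v$ is bounded and supported in a ball $\mathcal B$. A solution exists for each $e$ by \cite[Theorem~1.3]{CJL20}, and it is radial by uniqueness. Let
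\[
W=\frac v{4e},\qquad P=4e(-\Delta+4e)^{-1}.
\]
The operator $P$ is convolution with a probability density, $P-R=PWR=RWP$, and $\varphi=R(W)$. We define
\[
g=1-u,\qquad b=1-\tfrac\rho2u*u,\qquad d=\tfrac\rho2P(u*u),\qquad a=u-d .
\]
The Simple Equation gives
\begin{equation}\label{eq:forms}
g=Rb,\qquad a=P(Wg)=RW(1-d).
\end{equation}
The functions
\[
\Sigma=2\rho Wg,\qquad \nu=P\Sigma=2\rho a
\]
are radial probability densities, and $\nu\le2\rho$.

We use $\hat\phi(k)=\int e^{ik\cdot x}\phi(x)dx$, and write
\[
p=\frac{4e}{4e+k^2},\quad\epsilon=1-p,\quad f=\rho\hat u,\quad n=\hat\nu=p\hat\Sigma,\quad J=1-n,\quad y=1-pf .
\]
The equation $u=a+d$ becomes $2f=n+pf^2$. Therefore
\begin{equation}\label{eq:algebra}
n=(1+y)f,\qquad y^2=1-pn=\epsilon+pJ=J+\epsilon n .
\end{equation}
In particular $y\ge\sqrt\epsilon$. Let $\sinc t=\sin t/t$ and $j=1-\sinc$. Since $\sinc\ge-\frac29$, the Fourier transform of a radial probability density takes values in $[-\frac29,1]$. Thus $y^2\le\frac{11}9$.

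Finally, let
\[
\av F=\frac1{(2\pi)^3\rho}\int F(k)\,dk,\qquad \omega_x(k)=\sinc(|k||x|).
\]
If $\phi$ is radial and $\rho\hat\phi=F$, then $\phi(x)=\av{F\omega_x}$ and $\int\phi\phi_1=\langle F\hat\phi_1\rangle$.

\subsection{Regularity and a priori bounds}

\begin{lemma}[Smoothness]\label{lem:smooth}
The quantities $\rho\in\R$, $\Sigma\in L^2(\mathcal B)$ and $(1+k^2)f\in L^2\cap L^\infty$ are smooth functions of $e$. Consequently $a$ is smooth in $L^1\cap H^2$, and $u$ and $d$ are smooth in $H^2\subset L^\infty$.
\end{lemma}

\begin{proof}
Fix a solution $(e_0,\rho_0,\Sigma_0)$, and let $\epsilon_0=k^2/(4e_0+k^2)$. Let $\Sigma$ range over the real radial functions in $L^2(\mathcal B)$ with integral $1$. Then $|1-\hat\Sigma|\le\mathrm{const}\,\|\Sigma\|_2\,\epsilon_0$. Hence $(1-p^2\hat\Sigma)/\epsilon_0\in L^\infty$ is a smooth function of $(e,\Sigma)$, and it is at least $1$ at $(e_0,\Sigma_0)$. Near this point,
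\[
y=\sqrt{1-p^2\hat\Sigma}\in L^\infty,\qquad (1+k^2)f=\frac{(1+k^2)\,p\hat\Sigma}{1+y}\in L^2\cap L^\infty
\]
are therefore smooth. Let $U(e,\Sigma)$ be the inverse Fourier transform of $f$, and consider the equation
\[
\Sigma=2W\bigl(\rho-U(e,\Sigma)\bigr)\qquad\text{in radial }L^2(\mathcal B).
\]

Its linearization in $(\rho,\Sigma)$ is $(\rho_1,\Sigma_1)\mapsto\Sigma_1+2W(\Gamma\Sigma_1-\rho_1)$. Here $\int\Sigma_1=0$, and $\Gamma$ is the Fourier multiplier $p/2y$. Since $p/2y\in L^2$, this map is a compact perturbation of the isomorphism $(\rho_1,\Sigma_1)\mapsto\Sigma_1+\rho_1\mathbf 1_{\mathcal B}$. On its kernel,
\[
0\le2\int W(\rho_1-\Gamma\Sigma_1)^2=-\int\Sigma_1\Gamma\Sigma_1 ,
\]
which forces $\Sigma_1=0$ and then $\rho_1=0$. The implicit function theorem gives a smooth branch $(\rho(e),\Sigma(e))$.

At $e_0$ we have $g\ge\frac12R1\ge\frac12(1+\|W\|_\infty)^{-1}$. Hence $U<\rho$ and $\Sigma\ge0$ for $e$ near $e_0$. As in \cite{CJLL21}, write $f=\sum_{l\ge1}c_l\,p^{2l-1}\hat\Sigma^l$, where the $c_l>0$ are the Taylor coefficients of $1-\sqrt{1-t}$. Since $\sum c_l=1$, $U$ is a probability density. So $u=U/\rho$ solves \eqref{eq:simple}, and Lemma~\ref{lem:unique} identifies the branch with the solution.
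\end{proof}

\begin{lemma}[A priori bounds]\label{lem:apriori}
Let $\gamma:=\int\nu g>0$. Then
\begin{gather}
2\av{yf^2}\le\av{(1+y)f^2}=1-\gamma,\qquad \av{\epsilon(1+y)f^2}\le\gamma,\label{eq:sum}\\
\av{f^2}\le\tfrac23,\qquad\av{f^2/y}\le\tfrac53,\qquad\av{\epsilon f^2}\le\tfrac23\gamma,\qquad\av{\epsilon f^2/y}\le\tfrac76\gamma .\label{eq:moments}
\end{gather}
Moreover $0\le d\le\frac13$ and $\frac23\le b\le1$, so that
\begin{equation}\label{eq:phi}
\tfrac23\varphi\le a\le\varphi,\qquad g\ge\tfrac23(1-\varphi),\qquad\tfrac43\int\varphi\le s\le2\int\varphi .
\end{equation}
\end{lemma}

\begin{proof}
We have $\av{nf}=\int\nu u=1-\gamma$ and $\av{nf/p}=\int\Sigma u\le1$. Subtracting gives $\av{\epsilon nf/p}\le\gamma$. Also $\av{(1-y)f^2}=\av{pf^3}=\rho^2P(u*u*u)(0)\ge0$. Since $nf=(1+y)f^2$, this proves \eqref{eq:sum}.

\step{A doubling inequality.} The classical inequality $3\sinc t\le2+\cos t$ holds for all $t$, because $t-3\sin t/(2+\cos t)$ is increasing. It says that $tj'(t)\le2j(t)$. Since $y^2=\int j(|k||x|)\,P\nu(x)\,dx$, we obtain $k\,y'(k)\le y(k)$, where $k$ now denotes $|k|$.

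Let $i\in\{0,1\}$, and let $\phi(y)$ be either $(1-y)_+^3$ or $(1-y)_+^3/y$. Then $\phi'\le0$, and $\epsilon^ip^{-2}k^{-2i}$ is increasing in $k$. Therefore
\[
\frac d{dk}\Bigl(k^3\frac{\epsilon^i}{p^2}\phi(y)\Bigr)\ge k^2\frac{\epsilon^i}{p^2}\bigl((3+2i)\phi(y)+y\phi'(y)\bigr).
\]
We integrate over $(0,\infty)$. The boundary terms vanish, because $y\ge\sqrt\epsilon$ and $|1-y|\le p^2$. For the two choices of $\phi$ we get
\[
\av{\epsilon^if^2\bigl(3+2i-(6+2i)y\bigr)\mathbf 1_{y<1}}\le0,\qquad
\av{\epsilon^if^2\Bigl(\frac{2+2i}y-(5+2i)\Bigr)\mathbf 1_{y<1}}\le0 .
\]
Both brackets are negative for $y\ge1$, so the indicators can be dropped. Hence
\[
\av{\epsilon^iyf^2}\ge\tfrac12\av{\epsilon^if^2},\qquad\av{f^2/y}\le\tfrac52\av{f^2},\qquad\av{\epsilon f^2/y}\le\tfrac74\av{\epsilon f^2}.
\]
Together with \eqref{eq:sum}, this gives \eqref{eq:moments}.

Finally, $\rho u*u\le\av{f^2}\le\frac23$, which bounds $b$ and $d$. Then \eqref{eq:phi} follows from \eqref{eq:forms} and $s=2\int a$.
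\end{proof}

%=====================================================================
\section{The Linearized Equation}\label{sec:linear}
%=====================================================================

Recall that $C$ is convolution with $\rho u$. We define
\[
\Phi=\sum_{l\ge0}(RC)^l\varphi,\qquad\psi=1-\Phi .
\]
Since $\varphi+RC1=1$, induction shows that the partial sums are at most $1$. Hence $0\le\psi\le1$, and
\[
\Phi=R(W+C\Phi)=P(W\psi+C\Phi),\qquad\psi=RC\psi .
\]
We have $\Phi\le\sum_l(PC)^lP(W)$. The partial sums on the right have Fourier transforms bounded by $2p|\hat W|/y\in L^2$. So $\Phi\in L^2$, and $\hat\Phi=p\,\widehat{W\psi}/y$.

The number $Z:=2\rho\int W\psi$ is positive, since $W\psi=0$ would give $\Phi=0$ and $\psi=1$. Set
\[
\beta=\frac{C\psi}Z,\qquad\Sigma^\dagger=\frac{2\rho W\psi}Z,\qquad\nu^\dagger=P\Sigma^\dagger,\qquad\sigma=\widehat{\nu^\dagger}.
\]
Then $\Sigma^\dagger$ and $\nu^\dagger$ are radial probability densities, and
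\begin{equation}\label{eq:parallel}
\Sigma^\dagger=2\rho WR\beta,\qquad\Sigma=2\rho WRb,\qquad\rho\hat\Phi=\frac{Z\sigma}{2y},\qquad\beta(x)=\frac1Z-\av{\frac{\sigma f}{2y}\omega_x}.
\end{equation}

\begin{lemma}\label{lem:Z}
We have $\psi\le g$ and
\begin{equation}\label{eq:Z}
1\le\frac1Z=1+\av{\frac{\sigma f^2}{2y}}\le\frac{11}6 .
\end{equation}
Moreover, if $\sigma(k)<0$, then $y(k)^2\ge\frac6{11}$.
\end{lemma}

\begin{proof}
From $u=\varphi+\frac12RCu$ we get $\Phi-u\ge\frac12RC(\Phi-u)$. So the negative part of $\Phi-u$ has supremum at most half of itself, and $\Phi\ge u$. Thus $\psi\le g$, $Z\Sigma^\dagger\le\Sigma$ and $Z\le1$.

In Fourier space, the identity $\int\Sigma\psi=Z\int\Sigma^\dagger g$ reads
\[
1-Z\av{\frac{n\sigma}{2py}}=Z-Z\av{\frac{\sigma f}p}.
\]
Since $n-2yf=pf^2$, this is the equality in \eqref{eq:Z}. The upper bound follows from $\sigma\le1$ and \eqref{eq:moments}.

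Finally, $1-p\sigma=\int j(|k||x|)\,P^2\Sigma^\dagger(x)\,dx\le y^2/Z$. Hence $\sigma<0$ implies $y^2>Z$.
\end{proof}

\begin{lemma}[Harnack inequality]\label{lem:harnack}
We have $\beta\ge\frac23b$ on $\R^3$. Consequently $\Sigma^\dagger-\frac23\Sigma$ is non-negative with integral $\frac13$, and
\begin{equation}\label{eq:sigma}
-\tfrac19\,y(1+y)\ \le\ \sigma\ \le\ \tfrac23n+\tfrac13p .
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=\inf\beta/b\ge0$, and suppose that $\kappa<\frac23$. Using \eqref{eq:parallel}, \eqref{eq:Z} and $f/y=f+pf^2/y$, we find
\[
2\beta(x)=2-\nu^\dagger*u(x)+\av{\frac{\sigma f^2}y(1-p\omega_x)},\qquad 2b(x)=2-\av{f^2\omega_x}.
\]
By \eqref{eq:parallel}, $\nu^\dagger-\kappa\nu$ is non-negative with integral $1-\kappa$. Since $u\le1$,
\[
\nu^\dagger*u(x)\le1-\kappa+\kappa\av{(1+y)f^2\omega_x}.
\]
We have $\sigma\ge-\frac29$, so Lemma~\ref{lem:Z} gives $\sigma/y\ge-y/2$ for all $k$. Also $0\le1-p\omega_x\le\epsilon+1-\omega_x$, and $y\le2$. Hence
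\[
\frac\sigma y(1-p\omega_x)\ge-\frac23y(1-\omega_x)-\frac13\epsilon(1+y).
\]
By \eqref{eq:sum}, $\frac23\av{yf^2}+\frac13\av{\epsilon(1+y)f^2}\le\frac13$ and $\av{yf^2}\le\frac12$. Combining these estimates,
\[
2\bigl(\beta(x)-\kappa b(x)\bigr)\ge\Bigl(\frac23-\kappa\Bigr)\bigl(1+\av{yf^2\omega_x}\bigr)\ge\frac12\Bigl(\frac23-\kappa\Bigr).
\]
This holds for every $x$. As $b\le1$, it contradicts the definition of $\kappa$.

It follows that $\Sigma^\dagger-\frac23\Sigma\ge0$, and so $-\frac2{27}p\le\sigma-\frac23n\le\frac13p$. It remains to check the lower bound in \eqref{eq:sigma} when $\sigma<0$. If $y\ge1$, it follows from $\sigma\ge-\frac29$. If $y<1$, then $n>0$ and $\sigma\ge-\frac2{27}$, while $y(1+y)\ge2y^2\ge\frac{12}{11}$.
\end{proof}

%=====================================================================
\section{Derivatives of the Volume per Particle}\label{sec:derivatives}
%=====================================================================

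We write $\dot X=e\,\partial_eX$ and $\ddot X=e^2\partial_e^2X$. Thus $\dot p=\epsilon p$ and $\ddot p=-2\epsilon p^2$. Let
\[
r=\frac{\dot\rho}\rho=-\frac{\dot s}s,\qquad\mu=\widehat{P\dot\Sigma},\qquad h=\dot f+\epsilon f,\qquad\iota=\av{\frac{\sigma\epsilon f^2}y}.
\]
Differentiating $n=p\hat\Sigma$, $y=1-pf$ and $y^2=1-pn$ gives
\begin{equation}\label{eq:h}
\dot n=\mu+\epsilon n,\qquad h=\frac{\mu+2\epsilon n}{2y}.
\end{equation}
Note that $\mu/p\in L^2\cap L^\infty$, and that $\mu=O(k^2)$ near $0$ because $\int\dot\Sigma=0$. Together with $|f|\le p$ and $y\ge\sqrt\epsilon$, this makes the integrals below absolutely convergent.

\begin{lemma}\label{lem:derivatives}
Let $\Omega=-2R\dot a$. Then
\begin{align}
r&=\int\nu R\beta+\frac\iota2,\label{eq:first}\\
\frac{\ddot s}{2s}&=\rho\int\beta\,\Omega+\frac{r\iota}2+\av{\frac\sigma{2y}(\epsilon f^2-h^2)}.\label{eq:second}
\end{align}
Moreover,
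\begin{equation}\label{eq:r}
\frac{11}{18}\gamma\le\frac23\gamma+\frac\iota2\le r\le\frac52\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $(-\Delta+4e+v)a=v(1-d)$ gives
\begin{equation}\label{eq:adot}
\dot a+RW\dot d=-Ra,\qquad\ddot a+RW\ddot d=\Omega .
\end{equation}
Let $\delta$ stand for either one dot or two dots. We use \eqref{eq:parallel}, $2\int a=s$, $u=a+d$ and $y=1-pf$ to get
\begin{equation}\label{eq:pairing}
2\rho\int\beta\,(\delta a+RW\delta d)=\frac{\delta s}{Zs}+\av{\frac\sigma{py}\,\rho\bigl(\widehat{\delta d}-pf\,\widehat{\delta u}\bigr)}.
\end{equation}
Next we differentiate $\hat d=p\hat u^2/2s$, with $\hat u=sf$. This yields
\begin{align}
\rho\bigl(\hat{\dot d}-pf\hat{\dot u}\bigr)&=\tfrac12pf^2(\epsilon+r),\label{eq:d1}\\
\rho\bigl(\hat{\ddot d}-pf\hat{\ddot u}\bigr)&=p\Bigl(\dot f^2+\epsilon(2f\dot f-rf^2)-\epsilon pf^2-\frac{\ddot s}{2s}f^2\Bigr)\nonumber\\
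&=p\Bigl(h^2-(1+r)\epsilon f^2-\frac{\ddot s}{2s}f^2\Bigr).\nonumber
\end{align}
Inserting these in \eqref{eq:pairing}, and using \eqref{eq:Z} and \eqref{eq:adot}, gives \eqref{eq:first} and \eqref{eq:second}.

By Lemmas~\ref{lem:Z} and~\ref{lem:harnack}, $\frac23g\le R\beta=\psi/Z\le\frac{11}6g$. By \eqref{eq:sigma}, \eqref{eq:sum} and \eqref{eq:moments}, $-\frac19\gamma\le\iota\le\frac76\gamma$. Thus \eqref{eq:r} follows from \eqref{eq:first}.
\end{proof}

In particular $s'<0$. To estimate $s''$, we differentiate $\Sigma=2W(\rho-\rho u)$:
\begin{equation}\label{eq:zeta}
\dot\Sigma=2\rho W\zeta,\qquad\zeta:=r-1+u-\frac{e\,\partial_e(\rho u)}\rho .
\end{equation}
We define two non-negative quantities,
\[
G=2\rho\int W\zeta^2,\qquad M=G+\av{\frac{\mu^2}{2p}}.
\]

\begin{lemma}\label{lem:lower}
We have
\begin{equation}\label{eq:lower}
\frac{\ddot s}{2s}\ge\frac{r\gamma}{15}+\frac23G+\av{\mathcal D},
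\end{equation}
where
\[
\mathcal D=\frac23\Bigl(\frac{\mu^2}{2py}+\frac{\epsilon f^2\mu}y+\epsilon(1+y)f^2\Bigr)+\frac\sigma{2y}(\epsilon f^2-h^2)-\frac{p^2\mu^2}{12y^2(1+y)} .
\]
\end{lemma}

\begin{proof}
In \eqref{eq:second} we split $\beta=\frac23b+\beta_1$. By Lemma~\ref{lem:harnack}, $\beta_1\ge0$.

\step{The contribution of $b$.} We have $Rb=1-u$ and $2\rho\hat{\dot a}=\dot n-rn$. Hence
\[
\rho\int b\,\Omega=-2\rho\int(1-u)\dot a=r+\av{f(\dot n-rn)}=r\gamma+\av{f\mu}+\av{\epsilon(1+y)f^2}.
\]
By \eqref{eq:zeta} and $\int\dot\Sigma=0$, we have $G=\int\dot\Sigma\,\zeta=\av{\mu(f-\dot f)/p}$. By \eqref{eq:h},
\[
\frac{f-\dot f}p=\frac{y-\epsilon}{py}f-\frac\mu{2py}=f-\frac{\epsilon f^2}y-\frac\mu{2py}.
\]
Therefore
\begin{equation}\label{eq:bpart}
\rho\int b\,\Omega=r\gamma+G+\av{\frac{\mu^2}{2py}+\frac{\epsilon f^2\mu}y+\epsilon(1+y)f^2}.
\end{equation}

\step{The contribution of $\beta_1$.} Let $T_t=e^{-t(1-\Delta/4e+W)}$. This semigroup preserves positivity, and $R^{l+1}=\int_0^\infty T_t\,t^l\,dt/l!$. By \eqref{eq:forms} and \eqref{eq:adot},
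\[
\Omega=2R^3W(1-d)+2R^2W\dot d=\int_0^\infty T_tW\bigl[t^2(1-d)+2t\dot d\,\bigr]dt\ \ge\ -RW\frac{(\dot d)_-^2}{1-d},
\]
where $(\dot d)_-$ is the negative part of $\dot d$. The function $2\rho WR\beta_1=\Sigma^\dagger-\frac23\Sigma$ has integral $\frac13$, and $1-d\ge\frac23$. Hence
\begin{equation}\label{eq:beta1}
\rho\int\beta_1\Omega\ge-\frac14\sup(\dot d)_-^2 .
\end{equation}
By \eqref{eq:d1} and \eqref{eq:h},
\[
\dot d(x)=\av{\frac{pf\mu}{2y}\omega_x}+\av{p\epsilon f^2\Bigl(\frac1y+\frac12\Bigr)\omega_x}-r\,d(x).
\]
By $\omega_x\ge-\frac29$ and \eqref{eq:moments}, the second term is at least $-\frac29(\frac76+\frac13)\gamma=-\frac\gamma3$. The third term is at least $-\frac r3$. By the Cauchy--Schwarz inequality and \eqref{eq:sum}, the first term is at least $-\Lambda$, where
\[
\Lambda^2=\av{\frac{p^2\mu^2}{4y^2(1+y)}}.
\]
So \eqref{eq:beta1} gives
\begin{equation}\label{eq:rest}
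\rho\int\beta_1\Omega\ge-\frac14\Bigl(\Lambda+\frac{r+\gamma}3\Bigr)^2\ge-\frac{\Lambda^2}3-\frac{(r+\gamma)^2}9 .
\end{equation}

\step{Conclusion.} Insert \eqref{eq:bpart} and \eqref{eq:rest} in \eqref{eq:second}. Apart from $\frac23G+\av{\mathcal D}$, we are left with $r(\frac23\gamma+\frac\iota2)-\frac19(r+\gamma)^2$. By \eqref{eq:r}, $\frac25\le r/\gamma\le\frac52$, so $(r+\gamma)^2\le\frac{49}{10}r\gamma$. These terms are therefore at least $(\frac{11}{18}-\frac{49}{90})r\gamma=\frac1{15}r\gamma$.
\end{proof}

%=====================================================================
\section{Convexity for Bounded Potentials}\label{sec:convexity}
%=====================================================================

It remains to show that $\frac23G+\av{\mathcal D}\ge0$. Define
\[
\chi(J)=\frac{(1-\frac74J)_+}{6J^{3/2}} .
\]

\subsection{A pointwise inequality}

\begin{lemma}\label{lem:pointwise}
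For every $k\ne0$, we have $\mathcal D\ge\dfrac{\mu^2}{6p}-\chi(J)\mu^2$.
\end{lemma}

\begin{proof}
We write
\begin{equation}\label{eq:DE}
2y\Bigl(\mathcal D-\frac{\mu^2}{6p}\Bigr)=\mathcal E+\Bigl(\frac{2-y}{3p}-\frac{p^2}{6y(1+y)}\Bigr)\mu^2,
\end{equation}
where
\[
\mathcal E=\tfrac43\epsilon f^2\mu+\tfrac43y(1+y)\epsilon f^2+\sigma(\epsilon f^2-h^2).
\]
By \eqref{eq:h} and $n=(1+y)f$,
\[
\mathcal E=-\frac\sigma{4y^2}\mu^2+A\,\epsilon f\mu+B\,\epsilon f^2,
\]
with
\[
A=\frac43f-\frac{\sigma(1+y)}{y^2},\qquad B=\frac43y(1+y)+\sigma\Bigl(1-\frac{\epsilon(1+y)^2}{y^2}\Bigr).
\]

\step{The case $n<0$.} Here $1<y\le\frac{10}9$, $|f|\le\frac19$ and $|\sigma|\le\frac13$. So $|A|\le\frac56$ and $B\ge\frac53$, and
\[
\mathcal E\ge-\Bigl(\frac1{12}+\frac{A^2}{4B}\Bigr)\mu^2\ge-\frac3{16}\mu^2 .
\]
The right side of \eqref{eq:DE} is then at least $(\frac8{27}-\frac1{12}-\frac3{16})\mu^2\ge0$.

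\step{The case $n\ge0$: a bound on $\mathcal E$.} Now $0\le f\le n\le p$ and $\epsilon\le J\le y^2\le1$. Let
\[
K=J-\frac\epsilon8>0,\qquad\sigma_-=-\frac19y(1+y),\qquad\sigma_+=\frac23n+\frac13p\in\Bigl[\frac p3,p\Bigr].
\]
We claim that
\begin{equation}\label{eq:E}
\mathcal E\ge-\frac{\sigma_+}{4pK}\mu^2 .
\end{equation}
Since $\mathcal E$ is affine in $\sigma$, by \eqref{eq:sigma} it suffices to check this for $\sigma=\sigma_-$ and $\sigma=\sigma_+$.

For $\sigma=\sigma_-$, we drop the term $-\sigma h^2\ge0$ and complete the square:
\[
\mathcal E\ge\frac43\epsilon f^2\mu+\frac{11}9y(1+y)\epsilon f^2\ge-\frac{4\epsilon f^2}{11y(1+y)}\mu^2 .
\]
We have $J\epsilon f^2/y\le J(1-J)^2\le\frac4{27}$. Hence $\mathcal E\ge-\mu^2/12J$, which implies \eqref{eq:E}.

For $\sigma=\sigma_+$, we have $\sigma_+(1+y)/y^2\ge\frac43n\ge\frac43f\ge0$. So $|A|\le\sigma_+(1+y)/y^2$, and
\[
\mathcal E\ge\Bigl(\frac43y(1+y)+\sigma_+\Bigr)\epsilon f^2-\sigma_+\frac{(|\mu|+2\epsilon n)^2}{4y^2}.
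\]
Let $\lambda=1+p/8$, so that $y^2=pK+\lambda\epsilon$. The Cauchy--Schwarz inequality gives
\[
\frac{(|\mu|+2\epsilon n)^2}{4y^2}\le\frac{\mu^2}{4pK}+\frac{\epsilon(1+y)^2f^2}\lambda .
\]
Put $t=y/(1+y)$. As $\sigma_+\le p$, the claim follows if $1/\lambda\le(1-t)^2+4t/3p$. This holds because $4/3p\ge2-2p/3$ for $0<p\le1$, whence
\[
(1-t)^2+\frac{4t}{3p}\ge1-\frac{2p}3t+t^2\ge1-\frac{p^2}9\ge1-\frac p{8+p}=\frac1\lambda .
\]

\step{The case $n\ge0$: elimination of $p$.} By \eqref{eq:DE} and \eqref{eq:E},
\[
\mathcal D-\frac{\mu^2}{6p}\ge-\frac{\mathcal N\mu^2}{8yK},\qquad
\mathcal N=\frac13+\frac{2n}{3p}+\frac{2p^2K}{3y(1+y)}-\frac{4K(2-y)}{3p}.
\]
We use the two bounds
\[
y\le\frac{1+y^2}2=1-\frac{pn}2,\qquad\frac K{y(1+y)}\le\frac{\sqrt J}{1+\sqrt J}\le\frac{3+J}8 .
\]
They give
\[
\mathcal N\le\frac13+\frac23\,\frac{n-2K}p-\frac23nK+p^2\,\frac{3+J}{12}.
\]
Furthermore,
\[
\frac{n-2K}p=1-3J+\frac\epsilon p\Bigl(\frac54-3J\Bigr),\qquad nK\ge J-J^2-\frac\epsilon8,\qquad p^2\le1-\epsilon(2-J).
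\]
Therefore $\mathcal N\le\mathcal N_0+\epsilon\mathcal N_1$, with
\[
\mathcal N_0=\frac54-\frac{31}{12}J+\frac23J^2,\qquad\mathcal N_1=\frac{\frac56-2J}p-\frac5{12}+\frac J4 .
\]

If $J\ge\frac5{12}$, then $\mathcal N_1\le0$. The convex function $\mathcal N_0$ takes the values $\frac54$, $-\frac5{588}$, $-\frac23$ at $J=0,\frac47,1$. So $\mathcal N\le\frac43(1-\frac74J)_+$.

If $J<\frac5{12}$, then $p\ge1-J$ gives $(\frac56-2J)/p\le\frac56-\frac76J$. So $\mathcal N_1\le\frac5{12}-\frac{11}{12}J$, and this upper bound is positive. Using $\epsilon\le J$, we find $\mathcal N\le\frac54-\frac{13}6J\le\frac43(1-\frac74J)$.

Finally, suppose that $J\le\frac47$, and let $\theta=\epsilon/J\le1$. Then
\[
y^2K^2\ge J^3\Bigl(1+\frac37\theta\Bigr)\Bigl(1-\frac\theta4\Bigr)\ge J^3 .
\]
Thus $\mathcal N/8yK\le\chi(J)$ in all cases.
\end{proof}

\subsection{Low momenta}

Let
\[
V(k)=\int\bigl(j(|k||x|)-J(k)\bigr)^2\nu(x)\,dx
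\]
be the variance of $j(|k||x|)$ under $\nu$. Its mean is $J(k)$.

\begin{lemma}\label{lem:variance}
For every $k$, we have $\mu(k)^2\le\frac32M\,V(k)$.
\end{lemma}

\begin{proof}
On bounded functions, consider the positive semidefinite form
\[
[\phi_1,\phi_2]=2\rho\int W\phi_1\,(\phi_2+PW\phi_2).
\]
By \eqref{eq:zeta}, $[\zeta,\zeta]=M$. Let $\phi(x)=\omega_x(k)-n(k)$. Since $\int\dot\Sigma=0$ and $P=R+PWR$,
\[
\mu(k)=\int\phi\,P\dot\Sigma=2\rho\int W\zeta\,P\phi=[\zeta,R\phi].
\]
The kernel of $P-R=RWP$ is symmetric, non-negative and integrable, and $(P-R)1=\varphi$. Therefore, by \eqref{eq:phi},
\[
[R\phi,R\phi]=2\rho\int\phi\,(P-R)\phi\le2\rho\int\varphi\,\phi^2\le\frac32\int\nu\phi^2=\frac32V(k).
\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{lemma}[Trace estimate]\label{lem:trace}
We have $\av{\chi(J)V}\le\dfrac{92\sqrt2}{189\pi}<\dfrac29$.
\end{lemma}

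\begin{proof}
Define $L$ by $2\rho\cdot\frac{4\pi}3L^3=1$, and let $z=|k|L$. For radial $F$, we then have $\av F=\frac4{3\pi}\int_0^\infty Fz^2dz$. Let $\mathbb P$ and $\mathbb E$ denote probability and expectation under $\nu$. Since $\nu\le2\rho$,
\begin{equation}\label{eq:ball}
\mathbb P(|x|\le tL)\le t^3 .
\end{equation}
Let $X=j(|k||x|)$, so that $0\le X\le j_*:=\frac{11}9$.

The function $q(w)=w/6-w^2/120$ is increasing on $[0,10]$, with $q(10)=\frac56$. We have
\begin{equation}\label{eq:minorant}
j(t)\ge q(\min\{t^2,10\}).
\end{equation}
For $t^2\le10$ this is Taylor's inequality. For $t^2\ge10$ it follows from $\sinc t\le\frac1{2\pi}$.

\step{A lower bound on $J$.} By \eqref{eq:ball} and \eqref{eq:minorant}, $J\ge\int_0^1q(\min\{z^2t^2,10\})\,3t^2dt$. This integral is non-decreasing in $z$, and it equals $z^2/10-z^4/280$ for $z^2\le8$. Hence
\begin{equation}\label{eq:J}
J\ge\min\Bigl\{\frac{z^2}{14},\frac47\Bigr\}.
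\end{equation}

\step{An upper bound on $V$.} Suppose that $J\le\frac47$, and let $0\le\lambda\le J$. We have $q(w)\ge w/8$ on $[0,5]$, and $q(5)=\frac58>\frac47$. So $X<\lambda$ implies $|k|^2|x|^2<8\lambda$. By \eqref{eq:ball}, $\mathbb P(X<\lambda)\le(8\lambda)^{3/2}z^{-3}$. Integrating this bound in $\lambda$,
\begin{align*}
V&=(J-\lambda)(j_*-J)+\mathbb E\bigl[(\lambda-X)(j_*-X)\bigr]\\
&\le(J-\lambda)(j_*-J)+\frac25\,j_*\lambda\,(8\lambda)^{3/2}z^{-3}.
\end{align*}
Put $\lambda=\theta J$ and $w=z(1-J/j_*)^{1/3}/\sqrt{8J}$. The last bound becomes
\[
V\le J(j_*-J)\Bigl(1-\theta+\frac25\theta^{5/2}w^{-3}\Bigr).
\]
We choose $\theta=\min\{w^2,1\}$. The last factor is then $1-\frac35w^2$ if $w\le1$, and $\frac25w^{-3}$ if $w\ge1$. In both cases it is at most $1/2w$, since $\max_{w\ge0}(w-\frac35w^3)=\frac{2\sqrt5}9<\frac12$. Thus
\[
V\le\frac{\sqrt2\,j_*}z\,J^{3/2}\Bigl(1-\frac J{j_*}\Bigr)^{2/3}\le\frac{11\sqrt2}{9z}\,J^{3/2}\Bigl(1-\frac6{11}J\Bigr).
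\]

\step{Integration.} By \eqref{eq:J}, $\chi(J)$ vanishes for $z^2\ge8$. The function $(1-\frac74J)(1-\frac6{11}J)$ is decreasing on $[0,\frac47]$. Therefore
\[
\av{\chi(J)V}\le\frac4{3\pi}\cdot\frac{11\sqrt2}{54}\int_0^{\sqrt8}z\Bigl(1-\frac{z^2}8\Bigr)\Bigl(1-\frac{3z^2}{77}\Bigr)dz
=\frac4{3\pi}\cdot\frac{11\sqrt2}{54}\cdot\frac{138}{77}=\frac{92\sqrt2}{189\pi}.
\]
This is less than $\frac29$, because $46\sqrt2<65.1<21\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
Smoothness is Lemma~\ref{lem:smooth}, and $s'<0$ follows from \eqref{eq:r}. By Lemmas~\ref{lem:pointwise}, \ref{lem:variance} and~\ref{lem:trace},
\[
\frac23G+\av{\mathcal D}\ge\frac M3-\av{\chi(J)\mu^2}\ge M\Bigl(\frac13-\frac32\av{\chi(J)V}\Bigr)\ge0 .
\]
Lemma~\ref{lem:lower} and $\gamma\ge\frac25r$ then give
\[
\frac{\ddot s}s\ge\frac{2r\gamma}{15}\ge\frac4{75}r^2\ge\frac{r^2}{20}.\qedhere
\]
\end{proof}

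%=====================================================================
\section{General Potentials and the Hard Core}\label{sec:general}
%=====================================================================

Let $v$ be admissible, and set $v_m=\min\{v,m\}\mathbf 1_{\{|x|\le m\}}$. For large $m$ this potential is not zero, and we attach an index $m$ to the objects associated with it. For the hard core, the next lemma is the soft-core approximation of \cite{BJ26}, without a rate. Here it follows from compactness.

\begin{lemma}\label{lem:limit}
For each $e>0$, \eqref{eq:general} has a unique solution $(\rho,u)$, and $\rho_m\to\rho$ as $m\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:FK}, $\varphi_m\uparrow\varphi$, and $R_m\phi\to R\phi$ in $L^1$ for every $\phi\in L^1$. By \eqref{eq:phi}, the $\rho_m$ stay in a compact subset of $(0,\infty)$, and $\nu_m\le2\rho_m\varphi$. So every subsequence has a further subsequence along which $\rho_m\to\rho>0$ and $\nu_m$ converges weakly in $L^1$ to a probability density.

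Along it, $f_m=(1-\sqrt{1-pn_m})/p$ converges pointwise to a continuous function. By L\'evy's continuity theorem, $\rho_mu_m$ converges weakly to a probability measure. Since $0\le u_m\le1$, this measure has a density $\rho u$ with $0\le u\le1$. Likewise $\rho_m^2u_m*u_m\to\rho^2u*u$ weakly.

These functions are uniformly bounded, so both convergences hold weak-$*$ in $L^\infty$. Testing against $\phi\in L^1$, we may pass to the limit in $1-u_m=R_m(1-\frac{\rho_m}2u_m*u_m)$. Thus $(\rho,u)$ is a solution. By Lemma~\ref{lem:unique} it is the only one, so the whole sequence $\rho_m$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s(e)=1/\rho(e)=\lim s_m(e)$.

\step{Convexity.} Theorem~\ref{thm:diff} says that $s_m^{19/20}$ is convex and decreasing. Hence $s^{19/20}$ is convex, and in particular continuous. By \eqref{eq:r} and \eqref{eq:phi},
\[
-e\,s_m'\ge\frac{11}{18}\gamma_ms_m=\frac{11}9\int a_mg_m\ge\frac12\int\varphi_m(1-\varphi_m).
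\]
For $e_1<e_2$, Fatou's lemma gives
\[
s(e_1)-s(e_2)\ge\frac12\int_{e_1}^{e_2}\frac{de}e\int\varphi(1-\varphi)>0,
\]
because $\varphi$ is positive and integrable. So $s$ is strictly decreasing. The function $t^{20/19}$ is increasing and strictly convex, and therefore $s$ is strictly convex.

The inverse function $s\mapsto e$ is then strictly convex as well. If $\rho=\theta\rho_1+(1-\theta)\rho_2$ with $\rho_1\ne\rho_2$ and $0<\theta<1$, then
\[
\frac1\rho=\frac{\theta\rho_1}\rho\cdot\frac1{\rho_1}+\frac{(1-\theta)\rho_2}\rho\cdot\frac1{\rho_2}.
\]
Hence $\rho e(\rho)<\theta\rho_1e(\rho_1)+(1-\theta)\rho_2e(\rho_2)$.

\step{The range of densities.} The bounds $\frac43\int\varphi\le s\le2\int\varphi$ pass to the limit. Fix $m$. Jensen's inequality in \eqref{eq:FK} gives $1-\varphi_m\ge\exp(-\|(-\Delta)^{-1}v_m\|_\infty)$, uniformly in $e$. Hence
\[
\int\varphi\ge\int\varphi_m=\frac1{4e}\int v_m(1-\varphi_m)\longrightarrow\infty\qquad(e\to0).
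\]
So $\rho(e)$ is an increasing bijection from $(0,\infty)$ onto $(0,\rho_*)$, where $\rho_*=\lim_{e\to\infty}\rho(e)$. Together with Lemma~\ref{lem:limit}, this gives the statements on existence and uniqueness.

If $v$ is integrable, then $\int\varphi\le\|v\|_1/4e$, so $\rho_*=\infty$. For the hard core of radius $1$, $\int\varphi\to\frac{4\pi}3$ as $e\to\infty$. Therefore $\frac{16\pi}9\le1/\rho_*\le\frac{8\pi}3$.
\end{proof}

\begin{remark}
In \cite{BJ26}, the Lee--Huang--Yang formula for the hard core is proved along the curve $e\mapsto\rho(e)$. By Theorem~\ref{thm:main}, it is the low-density expansion of a single-valued equation of state, whose energy diverges at a finite density $\rho_*$.
\end{remark}

%=====================================================================
\section{Condensate Fraction}\label{sec:cf}
%=====================================================================

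\begin{proof}[Proof of Theorem~\ref{thm:cf}]
The function $\Phi$ of Section~\ref{sec:linear} lies in $L^2$ and solves $(-\Delta+v+4e(1-C))\Phi=v$. This operator is injective on $L^2$, because $\|C\|\le1$. Hence $\Phi=\mathfrak Kv$.

\step{An exact formula.} Let $N=\rho\int\Phi u>0$ and $D=\rho^2\int\Phi\,(u*u)$, so that \eqref{eq:depletion} reads $\vartheta=N/(1-2N+D)$. By \eqref{eq:parallel} and \eqref{eq:Z},
\[
N=Z\av{\frac{\sigma f}{2y}},\qquad D=Z\av{\frac{\sigma f^2}{2y}}=1-Z .
\]
Since $R\beta=(1-\Phi)/Z$ and $n-\epsilon f^2=2f-f^2$, \eqref{eq:first} gives
\[
Zr=1-Z\av{\frac\sigma{2y}(n-\epsilon f^2)}=1-2N+D,
\]
in agreement with the expression for $\rho'$ in \cite{CJL21}. So $\vartheta=N/Zr$ is finite and positive. Eliminating $N$, and using $Z\le1$, we find
\[
\vartheta=\frac{2/Z-1-r}{2r}\ge\frac12\Bigl(\frac1r-1\Bigr).
\]
This is \eqref{eq:cf-bound}, because $1/r=\rho e'(\rho)/e(\rho)$.

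\step{Soft spheres.} For $m\ge1$, the soft spheres are the truncations of the hard core of radius $1$. Let $\rho(e)$ be the hard-core density. By Lemma~\ref{lem:limit}, for every $e>0$,
\[
\int_e^{2e}r_m(e_1)\frac{de_1}{e_1}=\log\frac{\rho_m(2e)}{\rho_m(e)}\longrightarrow\log\frac{\rho(2e)}{\rho(e)}\qquad(m\to\infty).
\]
The right side tends to $0$ as $e\to\infty$, since $\rho_*<\infty$. Hence $\inf_er_m(e)\to0$ as $m\to\infty$. By \eqref{eq:cf-bound}, $\sup_\rho\vartheta\to\infty$, which is the claim.
\end{proof}

\end{document}
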